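# Static and dynamic coexistence anomalies of the dipolar easy-plane ferromagnet

Claude

*Autonomous unpublished manuscript*

Täuber and Schwabl concluded that dipolar forces remove one Goldstone mode from the ordered phase of the $n$-component relaxational model, so that no coexistence anomalies remain for $n=2$. We show that for $n=2$ anomalies persist in all dimensions $2\le d\le3$, and we determine them. They come from wavevectors close to a plane, which are lost if the dipolar coupling is sent to infinity under the loop integrals. The theory of these modes has two couplings. On one line in coupling space it is equivalent to the stochastic Burgers equation, and we show that this line attracts the weak-coupling flow. In three dimensions the longitudinal susceptibility and the stiffness along the magnetization diverge as $L^{2/3}$, where $L$ is the logarithm of the inverse field, frequency or squared wavenumber. Their amplitudes are obtained exactly and obey an Einstein relation. The kinetic coefficient vanishes as $L^{-1/6}$. Below three dimensions the susceptibility diverges as $h^{-(3-d)/3}$, to all orders in $3-d$. For $n=d=3$ we find the angle dependence of the static anomaly in closed form, which corrects the published amplitude ratio.

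*PACS: 64.60, 75.40C, 75.40G*

## I. INTRODUCTION

We consider the ordered phase of the time-dependent Ginzburg-Landau model A [1] with dipolar interactions. Our main subject is the two-component case, which describes an easy-plane ferromagnet or ferroelectric.

In isotropic systems the Goldstone modes make the longitudinal susceptibility diverge along the whole coexistence curve [2]. Täuber and Schwabl [3] examined how these anomalies respond to cubic and dipolar anisotropies. For dipolar forces they found $n-2$ effective Goldstone modes. For $n\ge3$ they obtained the isotropic power laws, with an amplitude ratio $(n-2)/(n-1)$ for wavevectors parallel or perpendicular to the magnetization. For $n=2$ they found a Gaussian theory without anomalies. The review [4] repeats these conclusions.

Later work has shown that two-dimensional dipolar magnets are not Gaussian. Kashuba found the static exponents of a planar film, and its dynamics was then studied by Abanov, Kashuba, and Pokrovsky [5]. Golubović and Wang [6] mapped the two-dimensional smectic onto the Kardar-Parisi-Zhang equation. Chen, Lee, and Toner [7] applied that mapping to the divergence-free magnet with $n=d=2$, whose dynamic exponent is estimated in Ref. [8]. In three dimensions the closest work known to us is that of O'Hern and Lubensky [9] on the sliding columnar phase. Their model is a singular limit of ours, at infinite dipolar coupling, and has different exponents.

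We solve the case $n=2$, $d=3$ at finite dipolar coupling. We borrow from Refs. [5-7] the idea of reading one space direction as time. It leads here to the two-dimensional stochastic Burgers equation, whose $(\ln t)^{2/3}$ superdiffusion was predicted by van Beijeren, Kutner, and Spohn [10,11] and proved by Cannizzaro, Moulard, and Toninelli [12]. For $d>2$, however, the mapping requires a relation between the parameters that the magnet does not satisfy. The essential step is to show that fluctuations restore this relation. The relaxational dynamics lies outside the mapping and needs a separate calculation. As in Ref. [3], the method is renormalized perturbation theory. Since the coupling flows to zero at $d=3$, it gives the leading singularities exactly.

In Section II we derive and renormalize the asymptotic functional. Section III treats the Burgers line to all orders. In Section IV we solve the flow equations, obtain the susceptibilities, and compare with three independent results. Section V deals with $n=d=3$, and Section VI summarizes. The Appendix proves the identity on which the stability of the Burgers line rests.

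## II. THE TWO-COMPONENT DIPOLAR MODEL IN THE ORDERED PHASE

### A. Model equations and the remaining soft modes

In units of $k_BT$ the Hamiltonian of Ref. [3] for $n=2$ is

$$H=\int d^dx\left[\frac{r_0}{2}\phi^2+\frac12(\nabla\phi)^2+\frac{u_0}{4!}(\phi^2)^2-h\phi_x\right]+\frac g2\int_q\frac{|q_x\phi_x(\vec q)+q_y\phi_y(\vec q)|^2}{q^2}.\tag{2.1}$$

The dynamics is $\partial_t\phi=-\lambda_0\,\delta H/\delta\phi+\zeta$ with thermal white noise $\zeta$. The order parameter points along $x$, and $z$ denotes the $d-2$ directions normal to the easy plane. The uniform mode is omitted from the dipolar term, so $h$ is the internal field. We write $M$ for the exact spontaneous magnetization and $m_0^2$ for the mean-field longitudinal mass.

Let $\hat\chi$ be the response to the internal field, that is, the sum of all diagrams irreducible with respect to the dipolar line. The full response is given by the Dyson equation

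$$(\chi^{-1})_{\alpha\beta}=(\hat\chi^{-1})_{\alpha\beta}+g\,q_\alpha q_\beta/q^2 .\tag{2.2}$$

The indices $L$ and $T$ will denote the $xx$ and $yy$ elements.

The harmonic transverse propagator is $(h/M+q^2+gq_y^2/q^2)^{-1}$, apart from the coupling to the massive mode, which we include below. Reference [3] takes $g\to\infty$ at fixed direction of $\vec q$, and the propagator then vanishes. But it remains soft in the region $|q_y|\lesssim q^2/\sqrt g$. At $d=3$ the longitudinal one-loop diagram gives

$$\frac1{2M^2}\int_q\frac1{(h/M+q^2+gq_y^2/q^2)^2}\simeq\frac{\ln(1/h)}{32\pi M^2\sqrt g},\tag{2.3}$$

which diverges for every finite $g$. The same propagator governs a uniaxial dipolar magnet at its critical point, where $d=3$ is marginal as well [13]. We now sum these logarithms.

### B. Asymptotic functional and renormalization

A Gaussian transformation replaces the dipolar term by the local expression $(\nabla U)^2/2g+iU\,\nabla\cdot\phi$ (see, e.g., Ref. [14]). We put $\phi_y=\psi$ and $\phi_x=M-\psi^2/2M+\ldots$, and integrate out the massive amplitude fluctuation. In the soft region $q_x,q_z\sim\kappa$ and $q_y,\omega,h\sim\kappa^2$. At $d=3$ both $\psi$ and $U$ scale as $\kappa$, and terms up to order $\kappa^4$ must be kept:

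$$S=\int d^dx\Big[\tfrac12K_x(\partial_x\psi)^2+\tfrac12K_z(\nabla_z\psi)^2+\tfrac12a_x(\partial_xU)^2+\tfrac12a_z(\nabla_zU)^2+iU\rho+\frac{h}{2M}\psi^2-\tfrac12(a_x-a_z)h^2\Big],\tag{2.4}$$

$$\rho=\partial_y\psi-\psi\,\partial_x\psi/M .$$

At tree level $K_x=K_z=1$, $a_z=1/g$, and $a_x=1/g+1/m_0^2$.

No other terms can occur. The model is invariant under $U\to U+{\rm const}$ and under the three reflections

$$z\to-z,\qquad(y,\psi)\to(-y,-\psi),\qquad(x,\psi,U)\to(-x,-\psi,-U).$$

Up to total derivatives, these symmetries allow eight terms of order at most $\kappa^4$: the four squared gradients, $U\partial_y\psi$, $\psi^2\partial_xU$, $\psi^2$, and $\psi^4$. At $h=0$ the model is also invariant under a joint rotation of spins and space in the easy plane. To leading order in $\kappa$, a rotation by a small angle $b$ acts as

$$\delta\psi=b\,(M+y\,\partial_x\psi),\qquad\delta U=b\,y\,\partial_xU .\tag{2.5}$$

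This excludes $\psi^2$ and $\psi^4$, and it combines $U\partial_y\psi$ and $\psi^2\partial_xU$ into $U\rho$ with the exact $M$.

The only vertex of (2.4) is $(i/2M)\,\psi^2\partial_xU$. Every external $U$ leg of a loop diagram therefore carries a factor $q_x$. Hence neither $a_z$ nor $U\partial_y\psi$ is renormalized, and by (2.5) neither is the vertex. The value $a_z=1/g$ is exact even in the full model, because $\nabla_zU$ does not couple to $\phi$.

The field $h$ couples to $\phi_x$ only in the combination $h+i\partial_xU$. Thus $h$ is not renormalized either, and $a_x-1/g$ is the running longitudinal susceptibility. Only $K_x$, $K_z$, and $a_x$ require counterterms.

For $\mathbf k=(k_x,k_z)$ we define

$$P=K_xk_x^2+K_zk_z^2,\qquad A=a_xk_x^2+a_zk_z^2,\qquad E=\sqrt{PA},\qquad C=\sqrt{A/P}.\tag{2.6}$$

At $h=0$ the $\psi$ propagator is $G=A/(E^2+k_y^2)$. As functions of $\mathbf k$ and $y$, the three propagators are

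$$\langle\psi\psi\rangle=\frac C2e^{-E|y|},\qquad\langle UU\rangle=\frac1{2C}e^{-E|y|},\qquad\langle\psi(y)U(0)\rangle=-\frac i2\,{\rm sgn}(y)\,e^{-E|y|}.\tag{2.7}$$

For finite $g$ they are singular in momentum space only at the origin, so ordinary power counting applies.

We use dimensional regularization in the $z$ directions, with $\epsilon=3-d$. Rescaling the coordinates and fields leaves two dimensionless parameters,

$$v=\frac{\kappa^{-\epsilon}}{16\pi M^2K_x\,a_x^{1/2}K_z^{(d-2)/2}},\qquad w=\frac{K_xa_z}{K_za_x}.\tag{2.8}$$

Here $\kappa^2$ is the scale of $P$. The loop expansion is an expansion in $v$. The tree-level value of $w$ is $m_0^2/(m_0^2+g)<1$.

Let $l=\ln(\kappa_0/\kappa)$, and let $\zeta_x,\zeta_z,\zeta_a$ be the derivatives of $\ln K_x,\ln K_z,\ln a_x$ with respect to $l$. Then, to all orders,

$$\frac{dv}{dl}=v\Big[\epsilon-\zeta_x-\frac{\zeta_a}2-\frac{d-2}2\zeta_z\Big],\qquad\frac{dw}{dl}=w\,[\zeta_x-\zeta_a-\zeta_z].\tag{2.9}$$

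The equations of motion are

$$\gamma\,\partial_t\psi=-\delta S/\delta\psi+\eta,\qquad\delta S/\delta U=0,\tag{2.10}$$

where $\eta$ is white noise of strength $2\gamma$, and $\gamma=1/\lambda_0$ at tree level. The static counterterms are unchanged by the dynamics [15]. Any new counterterm contains either a time derivative or two response fields.

The response fields $\tilde\psi,\tilde U$ scale as $\kappa^3$, and terms of order $\kappa^6$ are marginal. Every candidate is therefore at least marginal before any spatial gradient is inserted. Since $U$ and $\tilde U$ legs carry a factor $q_x$, only $\tilde\psi\,\partial_t\psi$ and $\tilde\psi^2$ remain. The fluctuation-dissipation theorem relates these two. There is thus one further flow function, $\zeta_\gamma=d\ln\gamma/dl$.

## III. EQUIVALENCE TO THE BURGERS EQUATION: THE CASE $w=1$

For $w=1$ the ratio $C$ is a constant, and $E=CP=A/C$ is a quadratic polynomial in $\mathbf k$. We set $h=0$ and substitute $U=V+i\psi/C$ in (2.4). The terms quadratic in $\psi$ that contain $P$ and $A$ cancel. The term $-\psi\rho/C$ drops out because

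$$\psi\rho=\partial_y(\psi^2/2)-\partial_x(\psi^3/3M).$$

What remains is

$$S=\int d^dx\Big[\tfrac12C\,VEV+iV(\rho+E\psi)\Big].\tag{3.1}$$

This is the Janssen-De Dominicis functional of the stochastic Burgers equation in $d-1$ dimensions, with $y$ as time:

$$\partial_y\psi=-E\psi+\frac1{2M}\partial_x\psi^2+\xi,\qquad\langle\xi\xi\rangle=CE\,\delta(y-y').\tag{3.2}$$

By (2.7), $\langle VV\rangle=0$ and $\langle\psi V\rangle$ is retarded in $y$. Each vertex has exactly one $V$ leg. A loop diagram without external $V$ legs therefore contains a closed chain of retarded lines, and it vanishes. Consequently the counterterms must vanish at $V=0$.

Inserting $U=i\psi/C$ into the general counterterm of Section II.B gives

$$\tfrac12\big(\delta K_x-\delta a_x/C^2\big)(\partial_x\psi)^2+\tfrac12\,\delta K_z(\nabla_z\psi)^2 .$$

Hence $\delta K_z=0$ and $\delta K_x/K_x=\delta a_x/a_x$. The counterterms preserve $w=1$, so the argument can be repeated at each order:

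$$\zeta_z=0,\qquad\zeta_x=\zeta_a\qquad\text{for }w=1,\text{ to all orders in }v.\tag{3.3}$$

The line $w=1$ is thus invariant. By (2.9), any fixed point on it with $v^*\ne0$ has

$$\zeta_x^*=\zeta_a^*=2\epsilon/3,\tag{3.4}$$

which is the exponent identity known for driven diffusion [11]. The magnet does not start on this line, and we must find out whether it flows there.

## IV. STATIC AND DYNAMIC COEXISTENCE ANOMALIES FOR $n=2$

### A. Flow functions to one-loop order

We write $\int_{\mathbf k}=\int d^{d-1}k/(2\pi)^{d-1}$. The bubble of two $\psi$ lines gives

$$\delta a_x=\frac1{2M^2}\int_{\mathbf k}\int\frac{dk_y}{2\pi}\,G^2=\frac1{8M^2}\int_{\mathbf k}\frac{C^2}E .\tag{4.1}$$

The self-energy of $\psi$ is the Fourier transform of $M^{-2}\langle(\psi\,\partial_xU)(\psi\,\partial_xU)\rangle$. Put $\mathbf p=\mathbf q-\mathbf k$ and $W=E_{\mathbf k}+E_{\mathbf p}$. By (2.7) the two contractions add up to

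$$\tfrac14\big(k_x^2\,C_{\mathbf p}/C_{\mathbf k}+k_xp_x\big)\,e^{-W|y|}.$$

We transform in $y$ and symmetrize in $\mathbf k$ and $\mathbf p$. With $f=k_x/C$ this gives

$$\Sigma(\vec q)=\frac1{4M^2}\int_{\mathbf k}C_{\mathbf k}C_{\mathbf p}\,(f_{\mathbf k}+f_{\mathbf p})^2\frac W{W^2+q_y^2}.\tag{4.2}$$

Since $f$ is odd, $\Sigma(0)=0$, as (2.5) requires. At large $\mathbf k$ we have $f_{\mathbf k}+f_{\mathbf p}\simeq\mathbf q\cdot\nabla f$. The divergent parts are therefore

$$\delta K_x=\frac1{8M^2}\int_{\mathbf k}\frac{(1-k_x\partial_{k_x}\ln C)^2}E,\qquad\delta K_z=\frac1{8M^2}\int_{\mathbf k}\frac{(k_x\partial_{k_z}\ln C)^2}E .\tag{4.3}$$

For $\gamma$ we compute the noise vertex at zero wavevector and frequency. The nonlinear force in (2.10) is $-i\psi\,\partial_xU/M$, and to lowest order $iU=A^{-1}\partial_y\psi$. Its uniform part is $M^{-1}\int(k_xk_y/A)|\psi_k|^2$. Each mode relaxes at the rate $1/(\gamma G)$. The time integral of the force autocorrelation equals $2\,\delta\gamma$, so that

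$$\frac{\delta\gamma}\gamma=\frac1{M^2}\int_{\mathbf k}\int\frac{dk_y}{2\pi}\Big(\frac{k_xk_y}A\Big)^2G^3=\frac1{16M^2}\int_{\mathbf k}\frac{k_x^2}{PE}.\tag{4.4}$$

To extract the logarithms at $d=3$ we put $\sqrt{K_x}\,k_x=\kappa c$ and $\sqrt{K_z}\,k_z=\kappa s$, with $c=\cos\beta$ and $s=\sin\beta$. We abbreviate

$$\delta=w-1,\qquad N=c^2+ws^2 .$$

Then $C^2=(a_x/K_x)N$, and

$$k_x\partial_{k_x}\ln C=-\frac{\delta\,c^2s^2}N,\qquad k_x\partial_{k_z}\ln C=\sqrt{\frac{K_z}{K_x}}\,\frac{\delta\,c^3s}N .$$

With $\langle\cdot\rangle$ denoting the average over $\beta$, we obtain $\zeta_i=vF_i(w)+O(v^2)$, where

$$\begin{aligned}F_a&=\langle N^{1/2}\rangle,&F_x&=\big\langle(1+\delta c^2s^2/N)^2N^{-1/2}\big\rangle,\\F_z&=\delta^2\langle c^6s^2N^{-5/2}\rangle,&F_\gamma&=\tfrac12\langle c^2N^{-1/2}\rangle .\end{aligned}\tag{4.5}$$

Near $w=1$ these are $F_a=1+\delta/4+O(\delta^2)$, $F_x=1+O(\delta^2)$, $F_z=O(\delta^2)$, and $F_\gamma=1/4+O(\delta)$.

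### B. Discussion of the flow equations

The Appendix shows that for all $w>0$

$$F_x-F_a-F_z=-4w(w-1)\,\langle s^4c^2N^{-3/2}\rangle .\tag{4.6}$$

At $d=3$ the flow equations (2.9) thus become

$$\frac{dv}{dl}=-v^2\Big(F_x+\frac{F_a+F_z}2\Big)+O(v^3),\tag{4.7a}$$

$$\frac{dw}{dl}=-(w-1)\Big[4vw^2\langle s^4c^2N^{-3/2}\rangle+O(v^2)\Big].\tag{4.7b}$$

By (3.3), the factor $w-1$ in (4.7b) is present at every order.

Take any initial value $w_0>0$ and a sufficiently small $v_0$. The square bracket in (4.7b) is positive, so $w$ moves monotonically towards 1. It stays in the interval between $w_0$ and 1, where the coefficient of $-v^2$ in (4.7a) is bounded by positive constants. Hence $v$ decays as $1/l$, and $\int v\,dl$ diverges. Equation (4.7b) then forces $w\to1$. The Burgers line attracts the weak-coupling flow for every finite dipolar strength.

Near this line the equations read

$$\frac{d(1/v)}{dl}=\frac32+\frac\delta8+\ldots,\qquad\frac{d\delta}{dl}=-\frac{v\,\delta}4+\ldots,$$

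with the solution

$$\delta\propto l^{-1/6},\qquad\frac1v=\frac{3l}2\Big(1+\frac\delta{10}+\ldots\Big).\tag{4.8}$$

Therefore $\zeta_z=O(l^{-4/3})$ is integrable, and $K_z$ tends to a finite limit $K_z^\infty$. Likewise $\zeta_\gamma=1/(6l)+O(l^{-7/6})$, so that $\gamma\propto l^{1/6}$.

The remaining parameters follow without further integration. With $a_z=1/g$, the definitions (2.8) give

$$1/v=16\pi gM^2w\,(K_za_x)^{3/2},\qquad K_x=g\,w\,K_za_x .$$

Inserting (4.8), we find

$$a_x=\frac1{K_z^\infty}\Big(\frac{3l}{32\pi gM^2}\Big)^{2/3}\Big(1-\frac{3\delta}5+\ldots\Big),\qquad K_x=g^{1/3}\Big(\frac{3l}{32\pi M^2}\Big)^{2/3}\Big(1+\frac{2\delta}5+\ldots\Big).\tag{4.9}$$

For small $\epsilon>0$ the stable fixed point is $w=1$, $v^*=2\epsilon/3+O(\epsilon^2)$. Its correction exponents are $\epsilon$ and $\epsilon/6$ to first order. For $d>3$ the coupling $v$ is irrelevant, and the susceptibility is finite.

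### C. Response and correlation functions

The fields are not renormalized. We may therefore evaluate the vertex functions with the running parameters, at the scale where the largest of $P(\mathbf q)$, $|q_y|/C$, $h/M$, and $\gamma|\omega|$ equals $\kappa^2$. To logarithmic accuracy this means $l=L/2$, with

$$L=-\ln\max\big(q_x^2,\;q_z^2,\;|q_y|,\;|\omega|,\;h\big)\tag{4.10}$$

in microscopic units.

At that scale the loop corrections are of relative order $v\sim1/L$. The off-diagonal element of $\hat\chi$ is of the same order relative to $(\hat\chi_L\hat\chi_T)^{1/2}$. For $d=3$ and $q_y^2\ll q_x^2+q_z^2$, or for $\vec q=0$, we arrive at our main result:

$$\hat\chi_L\simeq\frac1{K_z^\infty}\left(\frac{3L}{64\pi gM^2}\right)^{2/3},\tag{4.11a}$$

$$\hat\chi_T^{-1}\simeq\frac hM+g^{1/3}\left(\frac{3L}{64\pi M^2}\right)^{2/3}q_x^2+K_z^\infty q_z^2-i\omega\,\gamma_\infty L^{1/6}.\tag{4.11b}$$

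The relative corrections are $O(L^{-1/6})$. The constants $K_z^\infty$ and $\gamma_\infty$ are nonuniversal, and both can be read off from the transverse response at $\vec q\parallel z$. The amplitude in (4.11a) then contains no free parameter.

The full susceptibilities follow from (2.2):

$$\chi_L^{-1}\simeq\hat\chi_L^{-1}+\frac{q_x^2}{q^2/g+q_y^2\hat\chi_T},\qquad\chi_T^{-1}\simeq\hat\chi_T^{-1}+\frac{q_y^2}{q^2/g+q_x^2\hat\chi_L}.\tag{4.12}$$

In particular, $\chi_L=\hat\chi_L$ diverges for $\vec q=0$ and for $\vec q\parallel z$. The second formula shows that the longitudinal fluctuations screen the dipolar gap of the transverse mode whenever $q_x\ne0$. The transverse relaxation rate is proportional to $q_x^2L^{1/2}$ along $x$ and to $q_z^2L^{-1/6}$ along $z$.

The limit $w\to1$ is itself a measurable statement:

$$\frac{(1+g\hat\chi_L)\,K_z}{K_x}\to1 .\tag{4.13}$$

The anisotropy of the permeability becomes equal to that of the stiffness. This is the Einstein relation between noise and diffusion in (3.2). In Gaussian units, with magnetization $M_s$ and spin stiffnesses $\rho_i=k_BTM^2K_i$, the static results read

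$$\rho_x\simeq(4\pi M_s^2)^{1/3}\Big(\frac{3k_BT}{64\pi}L\Big)^{2/3},\qquad4\pi\chi_L\simeq\rho_x/\rho_z .\tag{4.14}$$

The dissipative part of $\chi_L$ comes from the frequency dependence of the bubble (4.1). At $\vec q=0$ and $h=0$, the integrand $G^2$ is replaced by $G^2/(1-i\omega\gamma G/2)$. By scaling, the renormalized bubble equals $-\frac12vF_aa_x\ln(-i\omega\gamma/\kappa^2)$ plus a real constant. Hence ${\rm Im}\,\chi_L\simeq\pi va_x/4$ for $\omega>0$. With (4.8) and the fluctuation-dissipation theorem,

$$\frac{{\rm Im}\,\chi_L(0,\omega)}{{\rm Re}\,\chi_L(0,\omega)}\simeq\frac\pi{3\ln(1/\omega)},\qquad G_L(0,\omega)=\frac{2\,{\rm Im}\,\chi_L}\omega\propto\frac1{\omega\,[\ln(1/\omega)]^{1/3}}.\tag{4.15}$$

The loss tangent is universal, and the magnetization noise has a $1/f$ spectrum up to a logarithm.

A weak cubic anisotropy breaks (2.5). It adds a term $\overline m^2\psi^2/2$, with $\overline m$ the transverse mass of Ref. [3], and a $\psi^4$ term whose coefficient is also of order $\overline m^2$. The latter is marginal and small. To leading order we therefore replace $h/M$ by $h/M+\overline m^2$ in (4.10) and (4.11). The zero-field susceptibility is then finite, but it grows as $[\ln(1/\overline m^2)]^{2/3}$ when the anisotropy is reduced.

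For $d<3$, Eq. (3.4) gives $K_x\propto a_x\propto\kappa^{-2\epsilon/3}$. Matching with $h\sim\kappa^2$ or $K_xq_x^2\sim\kappa^2$ yields

$$\chi_L(h)\propto h^{-(3-d)/3},\qquad M(h)-M\propto h^{d/3},\qquad\chi_T(q_x)\propto|q_x|^{-6/(6-d)},\tag{4.16}$$

to all orders in $\epsilon$. Frequencies scale as $\omega\sim\kappa^{z_d}$ with $z_d=2+\zeta_\gamma^*$, so that

$$z_d=2+\epsilon/6+O(\epsilon^2),\qquad\chi_L(0,\omega)\propto(-i\omega)^{-2\epsilon/(3z_d)}.\tag{4.17}$$

Table I collects these results.

### D. Comparison with independent results

(i) Theorem 1.1 of Ref. [12] concerns the stationary, mollified equation $\partial_tu=\frac12\Delta u+\lambda\,\partial_xu^2+\nabla\cdot\vec\xi$ in two dimensions. It states that the diffusivity along $x$, relative to the transverse one, is $(3\lambda^2\ln t/2\pi)^{2/3}[1+o(1)]$.

Equation (3.2) takes this form for $K_x=K_z=K$, $a_x=a_z=1/(4K)$, and $\psi=\sqrt{C/2}\,u$, with $\lambda^2=1/(16KM^2)$. Our Eq. (4.9) then gives $a_x/a_z=(3\lambda^2l/\pi)^{2/3}$. With $l=\frac12\ln t$, both the exponent and the amplitude agree with the theorem.

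(ii) At $d=2$ the parameter $w$ is absent, and (4.16) gives $\chi_T\propto|q_x|^{-3/2}$, in agreement with Ref. [7]. Setting $c=1$ and $s=0$ in (4.5) gives $\zeta_a:\zeta_x:\zeta_\gamma=2:2:1$. These are the ratios of the direct one-loop corrections in the first scheme of Ref. [8].

(iii) For $g=\infty$, the substitution $\psi=M\partial_xu$ turns (2.4) into the sliding columnar model. Setting $w=0$ inside the averages (4.5) gives $F_a=2/\pi$, $F_x=4/3\pi$, and $F_z=2/3\pi$. These values reproduce the three one-loop coefficients of Ref. [9].

This limit is not uniform, since the sector $c^2\sim w$ adds another $4/3\pi$ to $F_x$ as $w\to0^+$. Our analysis uses only $w>0$, where (4.7b) drives the system away from $w=0$.

## V. THE LONGITUDINAL AMPLITUDE FOR $n=d=3$

For three components one Goldstone mode is soft in all directions, and it dominates the anomaly. We keep the asymptotic theory of Ref. [3], with unit stiffness, and evaluate its static one-loop integral, Eq. (5.28a) there. In real space that integral is

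$$\hat\chi_L(\vec r)=\frac1{2M^2}\,{\rm tr}\,\mathcal G(\vec r)^2 .$$

Here $\mathcal G$ is the Fourier transform of $(\delta_{\alpha\beta}-k_\alpha k_\beta/k_\perp^2)/k^2$, with indices in the plane normal to the magnetization.

In cylindrical coordinates $(x,\varrho,\varphi)$ the matrix $\mathcal G$ is diagonal. Its trace is $1/4\pi r$, and its vanishing divergence means $\mathcal G_{\varphi\varphi}=\partial_\varrho(\varrho\,\mathcal G_{\varrho\varrho})$. Thus $\partial_\varrho(\varrho^2\mathcal G_{\varrho\varrho})=\varrho/4\pi r$, and regularity on the axis gives

$$\mathcal G_{\varrho\varrho}=\frac1{4\pi(r+|x|)},\qquad\mathcal G_{\varphi\varphi}=\frac{|x|}{4\pi r(r+|x|)}.\tag{5.1}$$

The isotropic correlation function $1/(4\pi Mr)^2$ is therefore multiplied by

$$Y=\frac12-\frac1{1+|x|/r}+\frac1{(1+|x|/r)^2}.$$

For an even angular function $Y$, the Fourier transform of $Y/r^2$ is $\pi/q$ times the integral of $Y$ over the great circle normal to $\vec q$. Let $\alpha\in[0,\pi/2]$ be the angle between $\vec q$ and the plane normal to the magnetization. On that circle $x/r=\cos\alpha\cos\beta$, and the required integrals are

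$$\int_0^{\pi/2}\frac{d\beta}{1+\cos\alpha\cos\beta}=\frac\alpha{\sin\alpha},\qquad\int_0^{\pi/2}\frac{d\beta}{(1+\cos\alpha\cos\beta)^2}=\frac{\alpha-\sin\alpha\cos\alpha}{\sin^3\alpha}.$$

We obtain

$$\hat\chi_L(\vec q)=\frac{R(\alpha)}{8M^2q},\qquad R(\alpha)=\frac12-\frac2\pi\,\frac{\cos\alpha\,(\sin\alpha-\alpha\cos\alpha)}{\sin^3\alpha},\tag{5.2}$$

where $R=1$ in the isotropic model.

In the two symmetry directions $\hat\chi$ has no longitudinal-transverse element, so (2.2) is easily inverted. For $\vec q$ perpendicular to the magnetization, $\chi_L=\hat\chi_L$, and the amplitude ratio is

$$R(0)=\frac12-\frac2{3\pi}\approx0.288 .\tag{5.3}$$

This replaces the value $1/2$ of Eq. (5.33) in Ref. [3]. For $\vec q$ parallel to the magnetization, $R=1/2$ does hold for $\hat\chi_L$. There, however, $\chi_L^{-1}=\hat\chi_L^{-1}+g$, so the full susceptibility saturates at $1/g$.

## VI. SUMMARY AND DISCUSSION

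Counting the modes that stay massless in a generic direction does not decide whether a dipolar magnet has coexistence anomalies. For $n=2$ no such mode exists. Nevertheless, the modes near the plane $q_y=0$ form an interacting theory with upper critical dimension three.

The rotational Ward identity fixes the vertex of this theory, and the flow drives it to the Burgers line. In three dimensions this yields the susceptibilities (4.11), the Einstein relation (4.13), and the loss tangent (4.15). Below three dimensions it yields the exponents (4.16) and (4.17). These results replace the $n=2$ entries for $d\le3$ in Table III of Ref. [3].

The derivation is a renormalization-group calculation for small initial coupling $v_0$, that is, for low temperature or weak dipolar forces. It is not a mathematical construction of the model (2.1). Applying it to the entire ordered phase assumes that no other fixed point intervenes at strong coupling. The exponent $z_d$ has been found only to first order in $3-d$, and reversible terms in the equation of motion have not been included.

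Finally, the asymptotic regime is approached slowly. For $v_0L\ll1$ the susceptibility grows as a simple logarithm, as in (2.3), and beyond that range the corrections decay only as $L^{-1/6}$. Experiments should therefore be compared with the integrated flow equations (4.5) and (4.7).

## APPENDIX: THE ANGULAR AVERAGES

Here we prove (4.6). Let $I_j=\langle N^{j/2}\rangle$, and note that $\delta s^2=N-1$ and $\delta c^2=w-N$. The identity $\langle\partial_\beta(sc\,N^{j/2})\rangle=0$ gives

$$(j+2)I_{j+2}=(j+1)(1+w)I_j-jw\,I_{j-2}.\tag{A1}$$

For $j=-1,1,-3$ it follows that

$$wI_{-3}=I_1,\qquad3I_3=3w^2I_{-5}=2(1+w)I_1-wI_{-1}.\tag{A2}$$

We have $F_a=I_1$. Expanding the polynomials in $N$ and using (A2), we find

$$3\delta^2F_x=3\big\langle(N^2-2wN+w)^2N^{-5/2}\big\rangle=4(1-5w)I_1+4w(1+3w)I_{-1},\tag{A3}$$

$$3\delta^2F_z=3\big\langle(w-N)^3(N-1)N^{-5/2}\big\rangle=(1+14w+w^2)I_1-8w(1+w)I_{-1}.\tag{A4}$$

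Therefore

$$3\delta^2(F_x-F_a-F_z)=-4w\big[(7+w)I_1-(3+5w)I_{-1}\big].\tag{A5}$$

In the same way,

$$3\delta^3\langle s^4c^2N^{-3/2}\rangle=3\big\langle(N-1)^2(w-N)N^{-3/2}\big\rangle=(7+w)I_1-(3+5w)I_{-1}.\tag{A6}$$

Comparing (A5) with (A6) gives (4.6) for $w\ne1$. At $w=1$ both sides of (4.6) vanish.

## REFERENCES

[1] P.C. Hohenberg and B.I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[2] I.D. Lawrie, J. Phys. A **14**, 2489 (1981); U.C. Täuber and F. Schwabl, Phys. Rev. B **46**, 3337 (1992).

[3] U.C. Täuber and F. Schwabl, Phys. Rev. B **48**, 186 (1993).

[4] E. Frey and F. Schwabl, Adv. Phys. **43**, 577 (1994); cond-mat/9509141.

[5] A. Kashuba, Phys. Rev. Lett. **73**, 2264 (1994); Ar. Abanov, A. Kashuba, and V.L. Pokrovsky, cond-mat/9607168.

[6] L. Golubović and Z.-G. Wang, Phys. Rev. Lett. **69**, 2535 (1992); Phys. Rev. E **49**, 2567 (1994).

[7] L. Chen, C.F. Lee, and J. Toner, Nat. Commun. **7**, 12215 (2016).

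[8] L. Chen, C.F. Lee, A. Maitra, and J. Toner, arXiv:2304.06139.

[9] C.S. O'Hern and T.C. Lubensky, Phys. Rev. E **58**, 5948 (1998); cond-mat/9805278.

[10] H. van Beijeren, R. Kutner, and H. Spohn, Phys. Rev. Lett. **54**, 2026 (1985).

[11] H.K. Janssen and B. Schmittmann, Z. Phys. B **63**, 517 (1986).

[12] G. Cannizzaro, Q. Moulard, and F. Toninelli, arXiv:2501.00344.

[13] A.I. Larkin and D.E. Khmel'nitskii, Sov. Phys. JETP **29**, 1123 (1969); A. Aharony, Phys. Rev. B **8**, 3363 (1973).

[14] A. Gimenez-Grau, Y. Nakayama, and S. Rychkov, arXiv:2309.02514.

[15] R. Bausch, H.K. Janssen, and H. Wagner, Z. Phys. B **24**, 113 (1976).

**TABLE I. Coexistence anomalies of the dipolar model A for $n=2$, with $\epsilon=3-d$ and $z_d=2+\epsilon/6+O(\epsilon^2)$.**

| | $2\le d<3$ | $d=3$ | $d>3$ |
|---|---|---|---|
| $\chi_L(h)$ | $h^{-\epsilon/3}$ | $[\ln(1/h)]^{2/3}$ | finite |
| ${\rm Re}\,\chi_L(0,\omega)$ | $\omega^{-2\epsilon/(3z_d)}$ | $[\ln(1/\omega)]^{2/3}$ | finite |
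| $\chi_T^{-1}(q_x)$ | $q_x^{6/(6-d)}$ | $q_x^2\,[\ln(1/q_x)]^{2/3}$ | $q_x^2$ |
| uniform transverse relaxation rate | $h^{z_d/2}$ | $h\,[\ln(1/h)]^{-1/6}$ | $h$ |
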